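# A short proof that recognizing square permutations is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation is a *square* if it can be split into two order-isomorphic subsequences. Giraudo and Vialette proved that recognizing squares is NP-complete. We give a short, elementary proof. Given permutations $\sigma$ and $\pi$, put $|\sigma|+1$ new large entries, in decreasing order, in front of each, and call the results $\alpha$ and $\beta$. Then $\pi$ contains $\sigma$ if and only if $\alpha\oplus\beta\oplus\beta\oplus\alpha$ is a square.

## 1. Introduction

Two sequences $a_1\dots a_m$ and $b_1\dots b_m$, each with distinct entries, are *order-isomorphic* if $a_i<a_j\iff b_i<b_j$ for all $i,j$. We then call each a *copy* of the other. A permutation $\pi$ *contains* $\sigma$ if some subsequence of $\pi$ is a copy of $\sigma$. A permutation is a *square* if its entries can be coloured red and blue so that the red subsequence is a copy of the blue one.

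**Theorem** (Giraudo and Vialette [5, 6]). *Deciding whether a permutation is a square is NP-complete.*

Like the original proof, ours is a reduction from permutation pattern matching.

**Fact** (Bose, Buss and Lubiw [2]). *Given permutations $\sigma$ and $\pi$, it is NP-complete to decide whether $\pi$ contains $\sigma$.*

The proof uses no other result. For completeness, the appendix derives the Fact from the NP-completeness of Clique.

### Previous proofs

We know of two proofs of the Theorem.

1. **The original proof** was outlined in [5], of which [6] is the extended version. It first characterizes squares by directed perfect matchings that avoid six arc configurations and satisfy an order condition. It then reduces from pattern matching. The permutation constructed in [5] has twelve blocks. Four encode $\sigma,\pi,\pi,\sigma$. The other eight are monotone gadgets of four different lengths, placed so as to force the shape of the matching. The total length exceeds $1000(|\sigma|+|\pi|)$.

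2. **The proof through words.** Recognizing shuffle squares of words is NP-complete, as shown by Buss and Soltys [4] and by Rizzi and Vialette [9]. Bulteau and Vialette [3] extended this to binary words. Binary shuffle squares correspond to square permutations avoiding $213$ and $231$ [5, Proposition 1], so the Theorem follows, even for that class. Here the difficulty lies in [3], which proves the hardness of a special case of the same problem.

### What is new

We give a new reduction with four blocks and length $2|\pi|+6|\sigma|+4$, and we verify it directly from the definition of a square.

The arrangement $\sigma,\pi,\pi,\sigma$, and the way a copy of $\sigma$ in $\pi$ yields a splitting, come from [5]. Padding with a monotone sequence is also a familiar device (see, for example, [7]). Our contribution is the converse, which is the hard direction of the original proof. With the padding used here, comparing the first red entry with the first blue entry shows that the first block is monochromatic, and nothing else needs to be forced. This one comparison replaces the matchings, the forbidden configurations and the hierarchy of gadget lengths.

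## 2. The proof

The problem is in NP, since a colouring can be checked in polynomial time.

The *direct sum* $\tau_1\oplus\dots\oplus\tau_r$ of permutations is obtained by writing them one after another, adding $|\tau_1|+\dots+|\tau_{i-1}|$ to every entry of $\tau_i$. We call the $r$ resulting segments *blocks*. Every entry of a later block is larger than every entry of an earlier block.

Let $\sigma$ and $\pi$ be permutations of lengths $k\ge1$ and $n\ge1$. Define

$$
\begin{aligned}
\alpha&=(2k+1,\ 2k,\ \dots,\ k+1,\ \ \sigma_1,\dots,\sigma_k),\\
\beta&=(n+k+1,\ n+k,\ \dots,\ n+1,\ \ \pi_1,\dots,\pi_n),\\
\mu&=\alpha\oplus\beta\oplus\beta\oplus\alpha .
\end{aligned}
$$

Call the first $k+1$ entries of each block its *guards*. A guard is larger than every later entry of its block.

Since $\mu$ can be computed in polynomial time, the Theorem follows from the Fact and the next statement.

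**Proposition.** *The permutation $\pi$ contains $\sigma$ if and only if $\mu$ is a square.*

**Proof.** ($\Rightarrow$) A copy of $\sigma$ in $\pi$, together with the guards, is a copy of $\alpha$ in $\beta$. Let $\rho$ be the permutation, possibly empty, that is order-isomorphic to the rest of $\beta$. Colour $\mu$ as follows.

| | block 1 | block 2 | block 3 | block 4 |
|---|---|---|---|---|
| red | all | the rest | the copy of $\alpha$ | none |
| blue | none | the copy of $\alpha$ | the rest | all |

Both colours form copies of $\alpha\oplus\rho\oplus\alpha$, so $\mu$ is a square.

($\Leftarrow$) Take a colouring of $\mu$ whose red and blue subsequences are order-isomorphic. Block 1 has $2k+1$ entries. Exchanging the colours if necessary, assume that at least $k+1$ of them are red and at most $k$ are blue.

*Step 1: block 1 is entirely red.* Only $k$ entries of block 1 are not guards, and the guards come first. So the first red entry is a guard of block 1, and it exceeds at least $k$ other red entries. By order-isomorphism, the first blue entry exceeds at least $k$ other blue entries. If it lay in block 1, these smaller entries would lie there too, and block 1 would have at least $k+1$ blue entries. Hence the first blue entry comes after block 1.

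*Step 2: $\pi$ contains $\sigma$.* By Step 1, the first $2k+1$ red entries form $\alpha$. So the first $2k+1$ blue entries form a copy of $\alpha$. This copy begins with its largest entry, so it lies within a single block. That block is not block 1, which is red. It is not block 4 either, since then blocks 1, 2 and 3, more than half of $\mu$, would be entirely red. So it is block 2 or 3, and $\beta$ contains a copy of $\alpha$.

The last $k$ entries of this copy form a copy of $\sigma$. Each is preceded by at least $k+1$ entries of $\beta$, so none is a guard. Hence they all lie in $\pi$. ∎

This completes the proof of the Theorem.

## 3. An example and a corollary

For $\sigma=12$ and $\pi=132$ we have $\alpha=54312$ and $\beta=654132$. The copy $13$ of $\sigma$ in $\pi$ gives the following colouring, with the red entries underlined:

$$
\mu=\underline{5\ \ 4\ \ 3\ \ 1\ \ 2}\ \mid\ 11\ \ 10\ \ 9\ \ 6\ \ 8\ \ \underline{7}\ \mid\ \underline{17\ \ 16\ \ 15\ \ 12\ \ 14}\ \ 13\ \mid\ 22\ \ 21\ \ 20\ \ 18\ \ 19 .
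$$

Both colours form copies of $54312\oplus1\oplus54312$.

The reduction also transfers restricted hardness results for pattern matching.

**Corollary.** *Recognizing squares is NP-complete even for permutations with no increasing subsequence of length $11$.*

**Proof.** Jelínek and Kynčl [7, Theorem 1.1] proved that pattern matching remains NP-complete when $\sigma$ has no decreasing subsequence of length $3$ and $\pi$ has none of length $4$. Reversing both permutations gives the same statement with "increasing" in place of "decreasing".

Within its block, a guard belongs to no increasing subsequence of length $2$. So for these instances, every increasing subsequence of $\mu$ has length at most $2+3+3+2=10$. Now apply the Proposition. ∎

## Appendix. A proof of the Fact

This appendix is needed only by a reader who prefers not to rely on [2]. The argument is a compact version of the reduction of Bliznets, Cygan, Komosa and Mach [1], and we claim no novelty for it.

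Membership in NP is clear. We reduce from Clique, which is NP-complete [8]: given a graph $G$ on $\{1,\dots,N\}$ and an integer $q\le N$, decide whether $G$ has $q$ pairwise adjacent vertices.

Put $M=|E(G)|+1$, $\delta=1/(3M)$ and $\varepsilon=\delta/(N+1)$. For a graph $H$ whose vertices lie in $\{1,\dots,N\}$, let $P(H)$ consist of

- the *vertex points* $(v+t\delta,\ v-t\delta)$, for each vertex $v$ and each $t=\pm1,\dots,\pm M$;
- the *edge points* $(u+\varepsilon v,\ v+\varepsilon u)$, for each edge $uv$ with $u<v$.

No two points share a first coordinate or a second coordinate. Reading the ranks of their heights from left to right, we regard $P(H)$ as a permutation. It can be computed in polynomial time. Two vertex points form a decreasing pair if and only if they belong to the same vertex.

Let $K_q$ be the complete graph on $\{1,\dots,q\}$. We claim that $G$ has a $q$-clique if and only if $P(G)$ contains $P(K_q)$.

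Relabelling the vertices of $H$ in an order-preserving way does not change the permutation $P(H)$. So the vertex and edge points of a $q$-clique of $G$ form a copy of $P(K_q)$.

Conversely, take a copy of $P(K_q)$ in $P(G)$, viewed as a map that preserves the order of both coordinates. There are fewer than $M$ edge points in $P(G)$. So each vertex $i$ of $K_q$ has a point $a_i$ with $t<0$ and a point $b_i$ with $t>0$ that both map to vertex points. Since $a_i,b_i$ is a decreasing pair, their images belong to the same vertex $f(i)$ of $G$.

Let $i<j$. The pair $a_i,a_j$ is increasing, so $f(i)<f(j)$. The edge point of $ij$ lies horizontally between $a_i$ and $b_i$, and vertically between $b_j$ and $a_j$. Its image is therefore within $1/3$ of $(f(i),f(j))$ in each coordinate. Such a point of $P(G)$ can only be the edge point of $f(i)f(j)$. Hence $f(1),\dots,f(q)$ form a clique. ∎
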